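\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Mthm}{Theorem}
\renewcommand{\theMthm}{\Alph{Mthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{question}[lem]{Question}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{es}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{A Torelli theorem for toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for the integer cohomology algebras of complements of centered toric arrangements. Two such algebras are isomorphic exactly when the arrangements are, up to one explicit operation on coloops which preserves the homotopy type. In particular, the algebra determines every centered arrangement without coloops. This settles a question of Pagaria. The proof builds an isomorphism of varieties out of an isomorphism of algebras, and then shows that the complement remembers its ambient torus. We also obtain that:
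\begin{itemize}
\item[-] for centered arrangements, the algebra determines the homotopy type and the poset of layers, and so does the fundamental group;
\item[-] for arrangements without parallel hypertori, centered or not, the algebra determines the defining characters up to the same operation.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask exactly which data of a toric arrangement are recorded by the integer cohomology algebra of its complement. For centered arrangements we give a complete answer: the algebra records the arrangement itself, apart from one explicit ambiguity.

For arrangements of hyperplanes nothing of the kind is true. By the theorem of Orlik and Solomon \cite{OS}, the cohomology algebra depends only on the matroid. It does not determine the matroid, or even its Tutte polynomial \cite{EF}, and it does not determine the fundamental group \cite{Ryb}.

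The toric theory has been developed with this model in mind. Looijenga \cite{Loo} and De Concini and Procesi \cite{DP} computed the Betti numbers of the complement, and d'Antonio and Delucchi \cite{dD} proved minimality in the complexified case. Callegaro and Delucchi \cite{CD} studied the cohomology algebra over the integers and asked whether it depends only on the poset of layers. They obtained a positive answer for centered arrangements with a unimodular basis, by showing that in this case the combinatorics determines the characters. Presentations in the style of Orlik and Solomon were given in \cite{CDDMP}; they show that the \emph{rational} algebra of a centered arrangement depends only on the poset. Pagaria \cite{Pag} then found centered arrangements with the same poset and different integer algebras.

So the integer algebra sees more than the combinatorics, and the problem is to say how much more. Pagaria asked in \cite{Pag} whether it determines a centered arrangement altogether. Some exception is needed, because Callegaro and Delucchi had observed that the non-isomorphic arrangements
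\begin{equation}\label{eq:CD}
\{t_1=1,\ t_1t_2^5=1\}\qquad\text{and}\qquad\{t_1=1,\ t_1^2t_2^5=1\}
\end{equation}
in $(\C^*)^2$ have isomorphic algebras \cite[Example 7.3.2]{CD}.

We show that this example is an instance of a general operation, which we call twisting a coloop, and that there are no other exceptions. Twisting preserves the homotopy type. Hence, for centered toric arrangements, the integer cohomology algebra is a complete homotopy invariant, and so is the fundamental group. Without coloops, each of them determines the characters up to sign and change of basis. Thus the method of \cite{CD} is the only possible one: without coloops, the poset determines the algebra only when it determines the arrangement.

We use no presentation of the algebra. Our starting point is the known correspondence between vanishing products of degree one classes and maps to curves \cite{Ara,LY}. Its use to constrain isomorphisms goes back to Falk \cite{Falk}, and it is the tool by which the example in \cite{Pag} is analysed. The plan of rebuilding a variety from its units and their algebraic dependences is close in spirit to the reconstruction of function fields from Milnor $K$-theory by Bogomolov and Tschinkel \cite{BT}. The difficulty here is that we have only finitely many independent units, and that an isomorphism need not preserve the classes coming from the torus. Indeed, the same variety can be the complement of an arrangement in several tori. Precise statements are given in Section \ref{sec:overview}.

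\section{Overview and statement of results}\label{sec:overview}

\subsection{Main definitions}

Let $T$ be a complex torus of dimension $d$ with character lattice $\Lambda$. A \emph{monomial} of $T$ is a function $c\chi$ with $c\in\C^*$ and $\chi\in\Lambda$. A \emph{hypertorus} is a set $\{\chi=c\}$ with $\chi$ primitive. A \emph{toric arrangement} $\A$ is a finite set of hypertori, and its complement is $M(\A)=T\setminus\bigcup\A$. Its \emph{layers} are the connected components of intersections of hypertori.

The primitive characters $\chi_1,\dots,\chi_n$ that occur in $\A$, taken up to sign, are the \emph{directions} of $\A$. We write $Z_j\subset\C^*$ for the set of all $c$ with $\{\chi_j=c\}\in\A$. The arrangement is
\begin{itemize}
\item[-] \emph{essential} if the directions span $\Lambda\otimes\Q$;
\item[-] \emph{simple} if $|Z_j|=1$ for all $j$, that is, no two hypertori are parallel;
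\item[-] \emph{centered} if $Z_j=\{1\}$ for all $j$.
\end{itemize}
A \emph{shift} of $\A$ is an arrangement with the same directions and the same numbers $|Z_j|$. Two arrangements are \emph{isomorphic} if one is carried to the other by an isomorphism of tori followed by a translation.

\begin{rem}
Our hypertori are connected. A level set of a non-primitive character, as allowed in \cite{CD,Pag}, counts as several parallel hypertori. Thus ``centered'' means defined by kernels of \emph{primitive} characters. Example \ref{ex:parallel} shows that this restriction is necessary.
\end{rem}

\begin{df}\label{df:twist}
A direction $\chi_j$ is a \emph{coloop} if it is not in the rational span of the others. In this case we can write $T=T_1\times\C^*$, with coordinate $z$ on the last factor, so that the other directions are characters of $T_1$ and
\[
\chi_j=\lambda z^m,\qquad \lambda\text{ a character of }T_1,\quad m\geq1 .
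\]
Let $q$ be an integer coprime to $m$. To \emph{twist} the coloop by $q$ is to replace $\chi_j$ with $\lambda^qz^m$, keeping $Z_j$ and all other hypertori. A \emph{twist} of $\A$ is the result of finitely many such steps, possibly none.
\end{df}

The isomorphism class of the new arrangement depends only on $\pm q$ modulo $m$. So the smallest nontrivial case is $m=5$, $q=2$, which gives \eqref{eq:CD}.

We will need only a small part of the cohomology algebra.

\begin{df}
Let $M,M'$ be complements of toric arrangements. A \emph{cup isomorphism} is a group isomorphism $\phi\colon H^1(M';\Z)\to H^1(M;\Z)$ such that, for all $a,b$, we have $a\cup b=0$ in $H^2(M';\Q)$ if and only if $\phi(a)\cup\phi(b)=0$ in $H^2(M;\Q)$.
\end{df}

\subsection{Results}

Our main result is the following.

\begin{Mthm}\label{thm:A}
For centered toric arrangements $\A$ and $\A'$ the following are equivalent.
\begin{enumerate}
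\item $\A$ is isomorphic to a twist of $\A'$.
\item $M(\A)$ and $M(\A')$ are homotopy equivalent.
\item $\pi_1(M(\A))\simeq\pi_1(M(\A'))$.
\item $H^*(M(\A);\Z)\simeq H^*(M(\A');\Z)$ as graded algebras.
\item There is a cup isomorphism $H^1(M(\A');\Z)\to H^1(M(\A);\Z)$.
\end{enumerate}
If $\A$ has no coloops, these conditions hold if and only if $\A$ and $\A'$ are isomorphic.
\end{Mthm}

For arrangements that are not centered, the constants can often be varied without changing the topology. The characters can still be recovered.

\begin{Mthm}\label{thm:B}
Let $\A$ be a simple toric arrangement and $\A'$ any toric arrangement. If their complements admit a cup isomorphism, then $\A$ is isomorphic to a shift of a twist of $\A'$.
\end{Mthm}

Theorem \ref{thm:B} is the combination of two independent statements. The first allows parallel hypertori, with one restriction. Call $\chi_j$ a \emph{Kummer direction} if it lies in the rational span of the other directions but not in their integer span, and moreover $Z_j$ contains all $e$-th roots of some number, for some $e\geq2$. A simple arrangement has no Kummer direction.

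\begin{Mthm}\label{thm:C}
Let $\A$ be a toric arrangement without Kummer directions and $\A'$ any toric arrangement. If their complements admit a cup isomorphism, then $M(\A)$ is isomorphic, as an algebraic variety, to the complement of a shift of a twist of $\A'$.
\end{Mthm}

\begin{Mthm}\label{thm:D}
Let $\A$ be a simple toric arrangement and $\A'$ any toric arrangement. If $M(\A)$ and $M(\A')$ are isomorphic varieties, then $\A$ and $\A'$ are isomorphic.
\end{Mthm}

\subsection{Structure of the paper}

In Section \ref{sec:prep} we translate the cup product into algebraic dependence of units, and we study coloops. The two main steps follow.
\begin{itemize}
\item[(a)] In Section \ref{sec:C} we attach to a cup isomorphism a generically finite map from $M(\A)$ to the torus of $\A'$. A ramification argument shows that it is an open embedding, which proves Theorem \ref{thm:C}.
\item[(b)] In Section \ref{sec:D} we compare two tori containing the same complement. We show that they differ by fractional linear substitutions of two explicit types, and that these substitutions preserve the complement. This proves Theorem \ref{thm:D}; Theorems \ref{thm:A} and \ref{thm:B} are deduced at the end of that section.
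\end{itemize}
Section \ref{sec:poset} returns to the poset of layers and gives examples.

\section{Preparations}\label{sec:prep}

\subsection{Units and pencils}

Let $M=M(\A)$, and let $U=U(M)=\Oc(M)^*/\C^*$ be its group of units modulo constants, written additively. For $H\in\A$ fix a monomial $x_H$ with primitive class $\chi_H\in\Lambda$ and $H=\{x_H=1\}$; it is unique up to inversion. Since $\Oc(T)$ is factorial,
\[
U=\Lambda\oplus\bigoplus_{H\in\A}\Z\,[1-x_H].
\]
We write $v_H$ for the order of vanishing along $H$. A unit is a monomial exactly when all $v_H$ vanish on it. The algebra $\Oc(M)$ is generated by units.

The variety $M$ is the complement of a hypersurface in $\C^d$, so $H_1(M;\Z)$ is freely generated by meridians. Hence $u\mapsto\frac1{2\pi i}\,d\log u$ identifies $U$ with $H^1(M;\Z)$.

For nonzero $u\in U$ put
\[
Q(u)=\{u'\in U\mid u\cup u'=0\text{ in }H^2(M;\Q)\}.
\]

\begin{lem}\label{lem:pencil}
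The algebraic closure of $\C(u)$ in $\C(M)$ equals $\C(f)$ for some morphism $f\colon M\to\PP^1$. The group $Q(u)$ consists of the classes of the units in $\C(f)$. Its rank is $|Z|-1$, where $Z=\PP^1\setminus f(M)$.
\end{lem}

\begin{proof}
The form $d\log u\wedge d\log u'$ has logarithmic poles on a normal crossing compactification of $M$. Global logarithmic forms inject into cohomology \cite[3.2.13--3.2.14]{Del}. So $u\cup u'=0$ if and only if this form vanishes, that is, if and only if $u'$ is algebraic over $\C(u)$.

By L\"uroth's theorem, the algebraic closure of $\C(u)$ in the rational field $\C(M)$ is of the form $\C(f)$. Write $u=R(f)$. The regular functions on $R^{-1}(\C^*)\subset\PP^1$ are integral over $\C[u^{\pm1}]$, so they are regular on the smooth variety $M$. Thus $f$ is a morphism. Finally, a rational function of $f$ is a unit on $M$ exactly when its zeros and poles lie in $Z$.
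\end{proof}

\begin{df}
A \emph{pencil} is a subgroup $Q(u)$ of rank at least $2$. A \emph{coordinate} of the pencil is a function $f$ as above with $0,1,\infty\in Z$, so that $f$ and $1-f$ are units. The \emph{degree} of an element of the pencil is its degree as a rational function of $f$.
\end{df}

Pencils are saturated in $U$, and distinct pencils meet only in $0$. Cup isomorphisms take pencils to pencils.

Since $\chi_j$ is primitive, $\C(\chi_j)$ is algebraically closed in $\C(T)$, and $\chi_j$ maps $M$ onto $C_j=\C^*\setminus Z_j$. So every direction has a \emph{standard pencil}
\[
P_j=Q(\chi_j)=H^1(C_j;\Z),
\]
of rank $|Z_j|+1$. We have $U=\Lambda+\sum_jP_j$. If $\A$ is essential, the standard pencils span $U\otimes\Q$. In general there are other pencils as well.

\subsection{Essential arrangements}

Let $\Lambda_{\rm ess}$ be the saturation of the span of the directions. A splitting of $\Lambda_{\rm ess}\subset\Lambda$ gives $M=M_{\rm ess}\times(\C^*)^r$, where $M_{\rm ess}$ is the complement of an essential arrangement.

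\begin{lem}\label{lem:ess}
The group $U(M_{\rm ess})$ is the saturation in $U$ of the sum of all pencils.
\end{lem}

\begin{proof}
It is the saturation of the sum of the standard pencils. If $f$ is a coordinate of any pencil, its restriction to a slice $\{t\}\times(\C^*)^r$ is a monomial that omits the value $1$. So it is constant, and $f\in\C(M_{\rm ess})$.
\end{proof}

Hence a cup isomorphism preserves $r$ and restricts to a cup isomorphism of the essential factors. An isomorphism of varieties does the same, and it restricts to the subalgebras $\Oc(M_{\rm ess})$, which are generated by the units just described. \emph{In proving Theorems \ref{thm:C} and \ref{thm:D} we may therefore assume that both arrangements are essential.}

\subsection{Coloops}

Let $\chi_j=\lambda z^m$ be a coloop, as in Definition \ref{df:twist}, and let $M_1\subset T_1$ be the complement of the hypertori in the other directions. The map
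\begin{equation}\label{eq:cover}
M\longrightarrow M_1\times C_j,\qquad(t,z)\longmapsto(t,\chi_j(t,z))
\end{equation}
is a connected cyclic covering of degree $m$. It is defined by the class $\chi_j-\lambda\in H^1(M_1\times C_j;\Z/m)$.

\begin{lem}\label{lem:coloop}
Let $\A$ be essential.
\begin{enumerate}
\item If $\chi_j$ is a coloop, then $U(M_1)$ is the saturation of the sum of all pencils other than $P_j$, and it is rationally complementary to $P_j$. The projection $U\to P_j\otimes\Q$ along $U(M_1)$ has image $P_j+\frac1m\Z\chi_j$.
\item A pencil is the standard pencil of a coloop if and only if it meets the rational span of the other pencils only in $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The covering \eqref{eq:cover} is injective on rational cohomology, and $U=U(M_1)+P_j+\Z z$ with $z=(\chi_j-\lambda)/m$. This gives the direct sum decomposition and the image of the projection.

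Let $a=a_0+a_1$ and $b=b_0+b_1$ be independent elements of a pencil, with $a_0,b_0\in U(M_1)\otimes\Q$ and $a_1,b_1\in P_j\otimes\Q$. By the K\"unneth formula, $a\cup b=0$ gives $a_0\otimes b_1=b_0\otimes a_1$. Independence then forces $a_1=b_1=0$ or $a_0=b_0=0$. So every pencil other than $P_j$ lies in $U(M_1)$. The other standard pencils already span a subgroup of finite index in $U(M_1)$.

(2) One implication follows from (1). Conversely, a pencil with this property is standard, because the standard pencils span $U\otimes\Q$. Its direction cannot lie in the rational span of the others.
\end{proof}

\begin{lem}\label{lem:twist}
Let $\widetilde\A$ be obtained by twisting $\chi_j$ by $q$, and put $\widetilde\chi_j=\lambda^qz^m$. Let $p\in P_j$ be primitive with $p\equiv q\chi_j\pmod{mP_j}$. Then there is a homotopy equivalence $h\colon M(\A)\to M(\widetilde\A)$ with $h^*\widetilde\chi_j=p$ and $h^*\chi_l=\chi_l$ for $l\neq j$. Such an element $p$ always exists.
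\end{lem}

\begin{proof}
We may take $p=q\chi_j+m[\chi_j-c]$ with $c\in Z_j$.

The curve $C_j$ is homotopy equivalent to a wedge of circles. So every automorphism of $P_j=H^1(C_j;\Z)$ is induced by a self-homotopy equivalence. Choose one, $\gamma$, which pulls the class of the coordinate back to $p$. The covering \eqref{eq:cover} for $\widetilde\A$ is defined by the class of the coordinate minus $q\lambda$. Its pullback by $\id\times\gamma$ is defined by $p-q\lambda\equiv q(\chi_j-\lambda)$. As $q$ is invertible modulo $m$, this pullback is the covering \eqref{eq:cover} for $\A$. Take for $h$ a lift of $\id\times\gamma$.
\end{proof}

\section{From the algebra to the complement}\label{sec:C}

In this section we prove Theorem \ref{thm:C}. Both arrangements are essential, objects attached to $\A'$ carry a prime, and $\phi\colon U'\to U$ is a cup isomorphism. For each direction $\chi_i'$ we consider the pencil $\phi(P_i')$ of $M$, a coordinate $f_i$ of it, and the field $K_i=\C(f_i)$.

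\subsection{Normalizing the coloops}

By Lemma \ref{lem:coloop}.(2), $\phi$ matches the standard pencils of the coloops of $\A'$ with those of the coloops of $\A$.

\begin{lem}\label{lem:normalize}
After replacing $\A'$ by a twist and changing $\phi$, we may assume that $\phi(\chi_i')$ has degree one for every coloop $\chi'_i$.
\end{lem}

\begin{proof}
Let $\chi_i'$ be a coloop and $\phi(P_i')=P_j$. By Lemma \ref{lem:coloop}.(1), $\phi$ takes $P_i'+\frac1{m'}\Z\chi_i'$ onto $P_j+\frac1m\Z\chi_j$. So $m=m'$, and $p=\phi^{-1}(\chi_j)$ is a primitive element of $P_i'$ congruent to $q\chi_i'$ modulo $mP_i'$, for some $q$ coprime to $m$.

Twist $\chi_i'$ by $q$ and replace $\phi$ by $\phi\circ h^*$, with $h$ as in Lemma \ref{lem:twist}. The twisted direction is now sent to $\chi_j$, and the images of the other directions are unchanged. Repeat this for each coloop.
\end{proof}

\subsection{A map to the other torus}

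Choose units of $M$ representing the image under $\phi$ of a basis of $\Lambda'$. They define a morphism $\Phi\colon M\to T'$ which induces $\phi$ on $\Lambda'$. Put $g_i=\chi_i'\circ\Phi$. This is a unit in $K_i$, and its class is primitive in $U$. Since $U'=\Lambda'+\sum_iP_i'$,
\begin{equation}\label{eq:units}
\text{every unit of $M$ is the product of a pulled back monomial and units in the $K_i$.}
\end{equation}
Each $K_i$ is algebraic over $\C(g_i)$, so $\dim M\leq\dim\overline{\Phi(M)}\leq\dim M'$. The same argument for $\phi^{-1}$ gives the opposite inequality. Hence $\Phi$ is dominant and generically finite. We regard $k=\C(T')$ as a subfield of $\C(M)=k(f_1,\dots,f_{n'})$, and we put
\[
k_i=k(f_l\mid l\neq i).
\]

\begin{lem}\label{lem:ram}
If $g_i$ has degree at least $2$, then $f_i\notin k_i$.
\end{lem}

\begin{proof}
Write $g_l=G_l(f_l)$ for all $l$. The rational function $G_i$ has a critical value $\gamma\in\C^*$. Otherwise it would be a proper power of a rational function, and the class of $g_i$ would not be primitive.

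Complete $\chi_l'$ to a basis $\chi_l',t_2,\dots,t_d$ of $\Lambda'$. Then $k(f_l)=\C(f_l,t_2,\dots,t_d)$, and the extension $k(f_l)/k$ is the one given by the map $G_l\times\id$. Over $T'$, it is ramified exactly along the hypertori $\{\chi_l'=c\}$ with $c$ a critical value of $G_l$.

So $k(f_i)$ is ramified over $D=\{\chi_i'=\gamma\}$. For $l\neq i$ the field $k(f_l)$ is unramified over $D$, and therefore so is the compositum $k_i$.
\end{proof}

\begin{lem}\label{lem:others}
Let $f$ be a coordinate of a pencil of $M$. Then $f\in k_i$ in each of the following cases:
\begin{enumerate}
\item the pencil is different from $\phi(P_i')$;
\item some positive powers of $f$ and of $1-f$ lie in $k_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ be a $k_i$-embedding of $\C(M)$ into its algebraic closure. Put $r=\sigma(f)/f$ and $s=\sigma(1-f)/(1-f)$, so that
\[
rf+s(1-f)=1 .
\]
If $r=s$, then both equal $1$ and $\sigma(f)=f$. If $r\neq s$, then $f=(1-s)/(r-s)$. It is enough to exclude the second possibility.

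By \eqref{eq:units}, every unit is the product of an element of $k_i$ and an element of $K_i$. As $\sigma$ fixes $g_i$, both $r$ and $s$ are algebraic over $\C(g_i)$. So $r\neq s$ implies $f\in K_i$, which is impossible in case (1). In case (2), $r$ and $s$ are roots of unity, and $r\neq s$ would make $f$ constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

We claim that every $g_i$ has degree one. Suppose that $g_i$ has degree at least $2$. By Lemma \ref{lem:normalize}, $\chi_i'$ is not a coloop.

Let $W\subset U$ be the saturated subgroup of classes of units having a positive power in $k_i$. By Lemma \ref{lem:others}.(1), $W$ contains every pencil other than $\phi(P_i')$. By Lemmas \ref{lem:ram} and \ref{lem:others}.(2), it does not contain $\phi(P_i')$. The standard pencils of $\A$ span $U\otimes\Q$, so one of them is not contained in $W$. Thus
\[
\phi(P_i')=P_j,\qquad K_i=\C(\chi_j)
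\]
for some $j$, and $\chi_l\in k_i$ for all $l\neq j$.

By Lemma \ref{lem:coloop}.(2), $\chi_j$ is not a coloop. So it lies in the rational span of the other directions, and some power $\chi_j^N$ with $N>0$ lies in $k_i$. It does not lie in their integer span, since $K_i\not\subset k_i$.

The field $K_i\cap k_i$ is a proper subfield of $\C(\chi_j)$ containing $\chi_j^N$. Therefore it equals $\C(\chi_j^e)$ for some $e\geq2$, and $g_i$ is a rational function of $\chi_j^e$. It is not a monomial in $\chi_j^e$, because its class is primitive. So it has a zero or a pole at $\chi_j^e=c$ for some $c\in\C^*$. Since $g_i$ is a unit, $Z_j$ contains all $e$-th roots of $c$. Thus $\chi_j$ is a Kummer direction, against the hypothesis. This proves the claim.

Now $K_i=\C(g_i)$ for all $i$. The function $g_i$ maps $M$ onto $\C^*\setminus Z_i''$ for a finite set $Z_i''$. Comparing the ranks of $P_i'$ and $\phi(P_i')$ gives $|Z_i''|=|Z_i'|$. So the hypertori $\{\chi_i'=c\}$, $c\in Z_i''$, form a shift $\A''$ of $\A'$, and $\Phi$ maps $M$ into $M(\A'')$. The homomorphism $\Phi^*\colon\Oc(M(\A''))\to\Oc(M)$ is injective because $\Phi$ is dominant, and surjective by \eqref{eq:units}. \qed

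\section{From the complement to the torus}\label{sec:D}

We now prove Theorem \ref{thm:D}. Let $\A$ be simple and essential. We identify the two complements with one variety $M$, which has two open embeddings $M\subset T$ and $M\subset T'$. Then $\Lambda$ and $\Lambda'$ are saturated subgroups of rank $d$ of $U$. Put
\[
J=\{H\in\A\mid v_H(\Lambda')\neq0\}.
\]
If $J$ is empty, then $\Lambda'=\Lambda$ and the two embeddings agree. We will see that, in general, each element of $J$ gives a fibration of $M$ that is compatible with both tori.

\subsection{The fibration attached to a hypertorus}

Fix $H\in J$, and let $H^\circ$ be the complement in $H$ of the other hypertori of $\A$. Since $\A$ is simple, $x_G$ is nonconstant on $H$ for every $G\in\A\setminus\{H\}$.

Put $\Lambda_1'=\Lambda'\cap\ker v_H$, and let $T_1'$ be the corresponding quotient of $T'$. The hypertori of $\A'$ with direction in $\Lambda_1'$ form an arrangement in $T_1'$; call its complement $M_1$. The projection $M\to M_1$ is dominant. So we can regard $\Oc(M_1)$, $K=\C(M_1)$ and $U_1=U(M_1)$ as contained in $\Oc(M)$, $\C(M)$ and $U$. Choose a character $z'$ with $\Lambda'=\Lambda_1'\oplus\Z z'$ and $v_H(z')>0$.

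\begin{lem}\label{lem:retract}
We have $v_H(U_1)=0$, and restriction to $H^\circ$ is an isomorphism $\Oc(M_1)\to\Oc(H^\circ)$.
\end{lem}

\begin{proof}
For each $G'\in\A'$ with direction outside $\Lambda_1'$, choose the defining monomial $x_{G'}$ so that $v_H(x_{G'})>0$. Then $1-x_{G'}$ restricts to $1$ on $H$. If $N$ is the span of the classes of these units, then
\[
U=U_1\oplus\Z z'\oplus N .
\]
Hence $V=N\oplus(U_1\cap\ker v_H)$ has corank at most one in $\ker v_H$. Let $F\subset\C(H)$ be the field generated by the restrictions of the units in $U_1\cap\ker v_H$. It contains the restriction of every unit with class in $V$.

For $G\in\A\setminus\{H\}$, the group $\langle x_G,1-x_G\rangle\subset\ker v_H$ has rank two, so it meets $V$ nontrivially. Thus a nonconstant rational function of $x_G|_H$ lies in $F$, and $x_G|_H$ is algebraic over $F$. As $\A$ is essential, $F$ has transcendence degree $d-1$.

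If $v_H(U_1)\neq0$, then $v_H$ would restrict to a nontrivial valuation of $K$. Its residue field would contain $F$ and have transcendence degree at most $d-2$. Therefore $v_H(U_1)=0$, and $\ker v_H=U_1\oplus N$.

The algebra $\Oc(H^\circ)$ is generated by restrictions of units in $\ker v_H$, hence of units in $U_1$. So restriction $\Oc(M_1)\to\Oc(H^\circ)$ is well defined and surjective. Both rings are affine domains of dimension $d-1$, so it is an isomorphism.
\end{proof}

To compare this fibration with $T$ we use the homomorphism
\[
\beta\colon U\to\Lambda,\qquad\beta(\chi)=2\chi\quad(\chi\in\Lambda),\qquad\beta([1-x_G])=\chi_G\quad(G\in\A).
\]
It assigns to a Laurent polynomial twice the center of its Newton zonotope.

\begin{lem}\label{lem:beta}
Let $G\in\A$ and let $u$ be a unit with $v_G(u)=0$.
\begin{enumerate}
\item If $u|_G$ is constant, then $\beta(u)\in\Z\chi_G$.
\item Let $\bar\chi$ be a nonconstant monomial on $G$, with class in $\Lambda/\Z\chi_G$, and let $\zeta\in\C^*$. If $u|_G=\bar\chi$, then $\beta(u)\equiv2\bar\chi$. If $u|_G=\bar\chi-\zeta$, then $\beta(u)\equiv\bar\chi$.
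\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be a one-parameter subgroup on which $\chi_G$ is trivial. Restrict $u$ to a general orbit of $w$ in $G$, obtaining a rational function of one variable. Its order at $0$ minus its order at $\infty$ equals $\langle\beta(u),w\rangle$. This is checked at once for monomials, and for $1-x_{G_1}$ with $G_1\neq G$. Both statements follow.
\end{proof}

\begin{lem}\label{lem:toric}
Put $\Lambda_1=\Lambda\cap U_1$. Then $\Lambda=\Lambda_1\oplus\Z\chi_H$, and $K$ is generated by the monomials with class in $\Lambda_1$.
\end{lem}

\begin{proof}
Let $\bar\chi$ be a primitive monomial on $H$ such that $x_G|_H$ is a constant times a power of $\bar\chi$, for some $G\in\A\setminus\{H\}$. Let $f\in\Oc(M_1)$ be the unit that corresponds to $\bar\chi$ under Lemma \ref{lem:retract}. The set $Z^\circ\subset\C^*$ of values omitted by $\bar\chi$ on $H^\circ$ is not empty. For $\zeta\in Z^\circ$, the function $f-\zeta$ is a unit in $\Oc(M_1)$, hence on $M$.

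\smallskip
\noindent\textbf{Claim.} The unit $f$ is a monomial of $T$.

\smallskip
Say that a hypertorus of $\A$ \emph{lies over} $p\in\PP^1$ if $f$ has the constant value $p$ on it. Let $\zeta\in Z^\circ$. The units
\[
f-\zeta,\qquad(f-\zeta)/f,\qquad f
\]
are nonzero constants on every hypertorus over $0$, $\infty$, $\zeta$, respectively. By Lemma \ref{lem:beta}.(2), their images under $\beta$ are congruent to $\bar\chi$, $-\bar\chi$, $2\bar\chi$ modulo $\chi_H$. In particular these images are nonzero. By Lemma \ref{lem:beta}.(1), all hypertori over one of the three points are parallel. Since $\A$ is simple, there is at most one over each point.

Suppose that $f$ is not a monomial. After inverting $f$ and $\bar\chi$ if necessary, some hypertorus $G_0$ lies over $0$. Then $\beta(f-\zeta)$ is a multiple of $\chi_{G_0}$ congruent to $\bar\chi$, so $\chi_{G_0}$ restricts to $\pm\bar\chi$ on $H$. Therefore $L=H\cap G_0$ is a fiber of $\bar\chi$. From now on we take $\zeta\in Z^\circ$ with $L=\{\bar\chi=\zeta\}$.

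For a unit $u$ with $v_H(u)=0$ we have
\[
\ord_L(u|_H)=\sum_{G\supset L,\ G\neq H}v_G(u).
\]
Put $e=v_{G_0}(f)\geq1$. For $u=f$ the left side is $0$. So there is a hypertorus $G_\infty\supset L$ over $\infty$, with $v_{G_\infty}(f)=-e$. For $u=f-\zeta$ the left side is $1$. So there is a hypertorus $G_\zeta$ over $\zeta$, with $v_{G_\zeta}(f-\zeta)=e+1$. We now know the divisors of $f$ and $f-\zeta$ on $T$. Clearing the denominator gives
\[
\mu\,(1-x_{G_0})^e-\zeta\,(1-x_{G_\infty})^e=\mu'\,(1-x_{G_\zeta})^{e+1}
\]
for some monomials $\mu,\mu'$. The right side has $e+2\geq3$ terms, whose exponents lie on one line parallel to $\chi_{G_\zeta}$. The three hypertori have different directions, so each of the two summands on the left has at most one term on this line. This contradiction proves the claim.

\smallskip
Since $\A$ is essential, the classes $\bar\chi$ considered above span a subgroup of finite index in $\Lambda/\Z\chi_H$. By the claim, the isomorphism $U_1\to U(H^\circ)$ therefore maps $\Lambda_1$ onto a subgroup of finite index in $\Lambda/\Z\chi_H$. As $\Lambda_1$ is saturated in $U_1$, the index is one. Both statements follow.
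\end{proof}

\begin{lem}\label{lem:types}
We can choose $z=x_H^{\pm1}$ so that one of the following holds.
\begin{itemize}
\item[(I)] The function $y=1-z$ is a monomial of $T'$.
\item[(II)] There is $G\in\A$ such that $\xi=x_G$ lies in $K$, the hypertorus $\{z=\xi\}$ belongs to $\A$, and $y=(z-1)/(z-\xi)$ is a monomial of $T'$.
\end{itemize}
In both cases $\Lambda'=\Lambda_1'\oplus\Z y$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:toric}, $\C(M)=K(z)=K(z')$. The generic fiber of $M\to M_1$ is $\PP^1_K$ minus finitely many closed points, which we call punctures. They are $z=0$, $z=\infty$, and the hypertori of $\A$ with direction outside $\Lambda_1$. A hypertorus $\{\mu z^n=1\}$ with $\mu\in K$ gives a point of degree $|n|$. The punctures have the same description in terms of $z'$ and $\A'$.

The point $z'=0$ is the point $z=1$, because $v_H(z')>0$. Let $p$ be the point $z'=\infty$. It is a puncture of degree one.

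Suppose that $p$ is $z=0$ or $z=\infty$, and choose $z$ so that it is $z=\infty$. Then the puncture $z=0$ is a hypertorus of $\A'$ of degree one. It has an equation $y=1$, where $y=\mu z'$ and $\mu$ is a monomial of $T_1'$. The fractional linear function $y$ has the values $0,\infty,1$ at $z=1,\infty,0$. So $y=1-z$.

Otherwise $p$ is a hypertorus $\{z=\xi\}$ of $\A$, where $\xi\in K$ is a monomial of $T$. It is not constant, because $\A$ is simple. Now the puncture $z=\infty$ is a hypertorus $\{y=1\}$ of $\A'$ with $y=\mu z'$, and we find $y=(z-1)/(z-\xi)$. Since
\[
1-y=\frac{1-\xi}{z-\xi}
\]
is a unit on $M$, so is $1-\xi$. As $\A$ is simple, $\xi=x_G^{\pm1}$ for some $G\in\A$. Inverting $z$ inverts $\xi$, so we can choose $z$ with $\xi=x_G$.
\end{proof}

\subsection{Common coordinates}

Let $K_1,\dots,K_r$ now denote the distinct fields $K$ that arise from the elements of $J$. For each of them choose one $H\in J$ that gives it, and let $z_a$, $y_a$ and, in type (II), $\xi_a$ be as in Lemma \ref{lem:types}. The monomials $x_G$ were fixed in advance, so
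\begin{equation}\label{eq:xi}
\xi_a\neq\xi_b^{-1}\qquad\text{for all $a,b$ of type (II).}
\end{equation}

Let $\partial_a$ and $\partial_a'$ be the derivations of $\C(M)$ over $K_a$ with $\partial_az_a=z_a$ and $\partial_a'y_a=y_a$. They are invariant vector fields on $T$ and $T'$ respectively, and each generates a one-parameter subgroup. We have $\partial_a'=\rho_a\partial_a$, where $\rho_a=1/\partial_a\log y_a$. Explicitly,
\begin{equation}\label{eq:rho}
\rho_a=1-z_a^{-1}\quad\text{(I)},\qquad
\rho_a=\frac{(z_a-1)(z_a-\xi_a)}{(1-\xi_a)z_a}=\frac{z_a-(1+\xi_a)+\xi_az_a^{-1}}{1-\xi_a}\quad\text{(II)}.
\end{equation}

\begin{lem}\label{lem:coords}
There is a subgroup $\Lambda_0$, containing the classes of all $\xi_a$, such that
\[
\Lambda=\Lambda_0\oplus\bigoplus_a\Z z_a,\qquad\Lambda'=\Lambda_0\oplus\bigoplus_a\Z y_a .
\]
Moreover, all $\partial_a$ vanish on the monomials with class in $\Lambda_0$, and $\partial_bz_a=\partial_by_a=0$ for $b\neq a$.
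\end{lem}

\begin{proof}
Let $a\neq b$. Invariant vector fields on a torus commute, so
\[
0=[\partial_a',\partial_b']=\rho_a(\partial_a\rho_b)\,\partial_b-\rho_b(\partial_b\rho_a)\,\partial_a .
\]
The derivations $\partial_a,\partial_b$ have different kernels and are therefore independent. Hence $\partial_b\rho_a=0$. Each component of the divisor of $\rho_a$ on $T$ is then invariant under the one-parameter subgroup of $\partial_b$. By \eqref{eq:rho}, this gives $\partial_bz_a=0$, and also $\partial_b\xi_a=0$ in type (II). It follows that $\partial_by_a=0$.

Let $\Lambda_0\subset\Lambda$ and $\Lambda_0'\subset\Lambda'$ consist of the characters lying in every $K_a$. The maps $\partial_a\log$ on $\Lambda$ and $\partial_a'\log$ on $\Lambda'$ take integer values, by Lemmas \ref{lem:toric} and \ref{lem:types}. They are dual to the $z_a$ and the $y_a$ respectively. Hence $\Lambda=\Lambda_0\oplus\bigoplus\Z z_a$ and $\Lambda'=\Lambda_0'\oplus\bigoplus\Z y_a$, and $\xi_a\in\Lambda_0$.

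Every $v_H$ vanishes on $\Lambda_0'$. For $H\in J$ this follows from Lemma \ref{lem:retract}, and for $H\notin J$ from the definition of $J$. So $\Lambda_0'\subset\Lambda_0$. Both groups are saturated of rank $d-r$, so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

Let $T_0$ be the torus with character lattice $\Lambda_0$. Put
\[
\kappa_a(z)=1-z\quad\text{(I)},\qquad\kappa_a(z)=\xi_a\,\frac{z-1}{z-\xi_a}\quad\text{(II)}.
\]
By Lemma \ref{lem:coords}, the functions $z_a$ identify $T$ with $T_0\times(\C^*)^r$, and the functions $\kappa_a(z_a)$ identify $T'$ with the same torus. Under these identifications the embedding $M\subset T'$ is the restriction to $M\subset T$ of
\[
\tau(t,z_1,\dots,z_r)=(t,\kappa_1(z_1),\dots,\kappa_r(z_r)).
\]
It is therefore enough to prove that $\tau(M)=M$.

Each $\kappa_a$ is an involution. In type (I) it permutes $0,1,\infty$. In type (II) it permutes $0,1,\xi_a,\infty$, and it satisfies
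\begin{equation}\label{eq:comm}
\kappa_a(\xi_a/z)=\xi_a/\kappa_a(z).
\end{equation}
Let $\A^\circ\subset\A$ consist of the hypertori with direction in $\Lambda_0$, the hypertori $\{z_a=1\}$, and the hypertori $\{z_a=\xi_a\}$. Note that $\A^\circ$ contains every $\{\xi_a=1\}$. Thus $\tau$ is an automorphism of $M^\circ=M(\A^\circ)$, which we can also view as an open subset of $T'$. All $\rho_a$ are units on $M^\circ$.

Let $G\in\A\setminus\A^\circ$. We show that $\tau$ preserves $G\cap M^\circ$. This divisor lies in $T'\setminus M$, so it is dense in a hypertorus of $\A'$. It thus has two equations
\begin{equation}\label{eq:two}
\lambda\prod_az_a^{n_a}=1\qquad\text{and}\qquad\lambda'\prod_ay_a^{n_a'}=1,
\end{equation}
where $\lambda,\lambda'$ are monomials of $T_0$. The set $S=\{a\mid n_a\neq0\}$ is not empty, so $G$ dominates $T_0$. The field $\partial_a$ is tangent to $G$ exactly when $\partial_a'$ is. Hence $n_a'\neq0$ if and only if $a\in S$.

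\smallskip
\emph{Case 1: $S$ contains two indices $a\neq b$.} The field $n_b\partial_a-n_a\partial_b$ is tangent to $G$. Applying it to the second equation in \eqref{eq:two} gives $n_bn_a'/\rho_a=n_an_b'/\rho_b$ on $G$. So $\rho_a=\varepsilon\rho_b$ on $G$ for a constant $\varepsilon\neq0$.

Restrict this identity to a general orbit of that field in $G$. On such an orbit, $z_a$ and $z_b$ are constant multiples of $s^{n_b}$ and $s^{-n_a}$ for a parameter $s$, and the functions on $T_0$ are constant. By \eqref{eq:rho}, $\rho_a$ is a Laurent polynomial in $s$. It has one nonzero exponent in type (I) and two opposite ones in type (II). So $a$ and $b$ have the same type, and $|n_a|=|n_b|$.

In type (I), the constant terms give $\varepsilon=1$. Hence $G=\{z_a=z_b\}$, which is preserved by $\tau$.

In type (II), write each of $\rho_a,\rho_b$ as $As^n+B+Cs^{-n}$. By \eqref{eq:rho} both satisfy $B^2-4AC=1$, so $\varepsilon=\pm1$. The constant terms give
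\[
\frac{1+\xi_a}{1-\xi_a}=\varepsilon\,\frac{1+\xi_b}{1-\xi_b},
\]
that is, $\xi_a=\xi_b^{\varepsilon}$. This holds on $G$, hence on $T_0$. By \eqref{eq:xi}, $\varepsilon=1$ and $\xi_a=\xi_b=:\xi$. Now $\rho_a=\rho_b$ reads
\[
(z_a-z_b)(z_az_b-\xi)=0 .
\]
So $G$ is $\{z_a=z_b\}$ or $\{z_az_b=\xi\}$. Both are preserved by $\tau$, the second by \eqref{eq:comm}.

\smallskip
\emph{Case 2: $S=\{a\}$.} By \eqref{eq:two}, $y_a$ has no zeros or poles on $G$, so it restricts to a monomial of $G$. Since $\A$ is simple and $G\notin\A^\circ$, the monomial $z_a$ is nonconstant on $G$, and in type (II) so is $z_a/\xi_a$. In particular $1-z_a$ vanishes somewhere on $G$, which excludes type (I).

In type (II) we obtain $1-z_a=\mu\,(1-z_a/\xi_a)$ on $G$, for a monomial $\mu$ of $G$. Compare the two terms on each side. Either $\mu=1$ and $\xi_a=1$ on $G$, or $\mu=-z_a$ and $z_a^2=\xi_a$ on $G$. The first is impossible because $G$ dominates $T_0$. The set $\{z_a^2=\xi_a\}$ is irreducible, as $\xi_a$ is primitive, so it equals $G$. It is preserved by $\tau$ by \eqref{eq:comm}. \qed

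\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

A simple arrangement has no Kummer direction. So Theorem \ref{thm:B} follows by applying Theorem \ref{thm:C} and then Theorem \ref{thm:D}.

We turn to Theorem \ref{thm:A}. Lemma \ref{lem:twist} shows that (1) implies (2). Clearly (2) implies (3) and (4), and (4) implies (5). Also (3) implies (5), because $H^1(\pi_1(M);\Z)=H^1(M;\Z)$ and $H^2(\pi_1(M);\Q)$ injects into $H^2(M;\Q)$.

Assume (5). By Theorem \ref{thm:B}, there is an isomorphism of character lattices that matches the directions of $\A$ with those of a twist of $\A'$. Both of these arrangements are centered, so the corresponding isomorphism of tori carries one to the other. This is (1). Finally, twisting preserves the coloops, so if $\A$ has none then no twist occurs. \qed

\section{Consequences for the poset of layers}\label{sec:poset}

\subsection{The algebra determines the poset}

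The question in \cite{CD} was whether the poset of layers determines the algebra. It is the converse that holds.

\begin{cor}
The poset of layers of a centered toric arrangement is determined by the integer cohomology algebra of its complement, and also by its fundamental group.
\end{cor}

\begin{proof}
By Theorem \ref{thm:A}, we need only check that twisting preserves the poset. Use the notation of Definition \ref{df:twist}. The layers are the sets $L\times\C^*$, where $L$ is a layer in $T_1$, and the components of their intersections with $\{\lambda z^m=1\}$. The map $(t,z)\mapsto(t,z^q)$ is an isomorphism over $T_1$ from $\{\lambda z^m=1\}$ to $\{\lambda^qz^m=1\}$. It therefore matches these components, compatibly with inclusions.
\end{proof}

Theorem \ref{thm:A} also says exactly when the question of \cite{CD} has a positive answer. The centered arrangements with a given poset all have the same algebra if and only if, up to isomorphism, they are twists of a single one.

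\subsection{Further questions and examples}

\begin{es}
Let $p\geq5$ be prime and $1\leq a\leq p-2$. Following \cite{Pag}, let $\A_p^a$ be the centered arrangement in $(\C^*)^2$ with directions
\[
\chi_1=t_1,\qquad\chi_2=t_1^at_2^p,\qquad\chi_3=t_1^{a+1}t_2^p .
\]
The three hypertori meet in $p$ common points and nowhere else, so the poset does not depend on $a$. There are no coloops.

The vectors $\chi_1,\chi_2,-\chi_3$ have sum zero, and modulo $p\Lambda$ they are proportional, with ratios $(1:a:-1-a)$. These ratios determine $\Lambda$ as an overlattice of $\Z\chi_1+\Z\chi_2$. By Theorem \ref{thm:A}, the algebras of $\A_p^a$ and $\A_p^b$ are isomorphic if and only if $(1:a:-1-a)$ and $(1:b:-1-b)$ agree in $\PP^2(\mathbb F_p)$ up to a permutation of the coordinates. So this one poset supports at least $(p-2)/6$ different algebras. The pair $a=1$, $b=2$ with $p>5$ is the one distinguished in \cite{Pag}.
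\end{es}

\begin{es}
Let $\Gamma$ be a simple graph with vertex set $V$. The hyperplanes $t_v=0$ for $v\in V$, and $t_v=t_w$ for the edges $vw$, form the graphic arrangement of the cone over $\Gamma$. Its complement is also the complement of the centered toric arrangement with directions $t_v/t_w$. Twisting does not change the linear matroid of the directions. Hence the integer Orlik--Solomon algebra of the cone over $\Gamma$ determines the cycle matroid of $\Gamma$.
\end{es}

\begin{es}\label{ex:parallel}
Theorems \ref{thm:B} and \ref{thm:D} fail without simplicity, even for kernels of characters. Let $\B$ and $\B'$ consist of the components of
\[
t_1^2=1,\ \ t_2^2=1,\ \ t_1=t_2,\ \ t_1t_2=1\qquad\text{and}\qquad s_1^2=1,\ \ s_2^2=1,\ \ s_1^2=s_2^2 .
\]
The substitution $s_i=(t_i-1)/(t_i+1)$ permutes the set $\{0,\infty,\pm1\}$ and turns $t\mapsto1/t$ into $s\mapsto-s$. So it is an isomorphism $M(\B)\to M(\B')$. But $\B$ has four directions and $\B'$ has three.
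\end{es}

Theorem \ref{thm:C} is not contradicted by this example, and we do not know whether its hypothesis is needed.

\begin{question}
Does Theorem \ref{thm:C} hold for arrangements with Kummer directions? Which changes of ambient torus can occur when parallel hypertori are allowed?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ara} D. Arapura, \emph{Geometry of cohomology support loci for local systems I}, J. Algebraic Geom. 6 (1997), 563--597.

\bibitem{BT} F. Bogomolov and Yu. Tschinkel, \emph{Milnor $K_2$ and field homomorphisms}, Surveys in Differential Geometry XIII, International Press, 2009, 223--244.

\bibitem{CDDMP} F. Callegaro, M. D'Adderio, E. Delucchi, L. Migliorini and R. Pagaria, \emph{Orlik--Solomon type presentations for the cohomology algebra of toric arrangements}, Trans. Amer. Math. Soc. 373 (2020), 1909--1940.

\bibitem{CD} F. Callegaro and E. Delucchi, \emph{The integer cohomology algebra of toric arrangements}, Adv. Math. 313 (2017), 746--802.

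\bibitem{dD} G. d'Antonio and E. Delucchi, \emph{Minimality of toric arrangements}, J. Eur. Math. Soc. 17 (2015), 483--521.

\bibitem{DP} C. De Concini and C. Procesi, \emph{On the geometry of toric arrangements}, Transform. Groups 10 (2005), 387--422.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{EF} C. Eschenbrenner and M. Falk, \emph{Orlik--Solomon algebras and Tutte polynomials}, J. Algebraic Combin. 10 (1999), 189--199.

\bibitem{Falk} M. Falk, \emph{Arrangements and cohomology}, Ann. Comb. 1 (1997), 135--157.

\bibitem{LY} A. Libgober and S. Yuzvinsky, \emph{Cohomology of the Orlik--Solomon algebras and local systems}, Compositio Math. 121 (2000), 337--361.

\bibitem{Loo} E. Looijenga, \emph{Cohomology of $\mathcal M_3$ and $\mathcal M_3^1$}, Contemp. Math. 150 (1993), 205--228.

\bibitem{OS} P. Orlik and L. Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. 56 (1980), 167--189.

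\bibitem{Pag} R. Pagaria, \emph{Two examples of toric arrangements}, J. Combin. Theory Ser. A 167 (2019), 389--402.

\bibitem{Ryb} G. Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. 45 (2011), 137--148.

\end{thebibliography}

\end{document}
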